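\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On Ohm's law and radiation friction\\ for a particle coupled to a vibrating medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hamiltonian model of friction of Bruneau and De Bi\`evre, in which a constant force $F$ pulls a particle through a medium of independent $n$-dimensional wave fields. Convergence to a terminal velocity has been known for $n=3$, for sufficiently large wave speed (weak coupling), and for a restricted class of initial data.

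We find the long-time behavior of all finite energy solutions for every wave speed, every $n\ge3$ and all small $F\ne0$, under a Wiener condition on the coupling function. There are exactly three possibilities. The velocity tends to the slow root of the friction law, which for $n=3$ is the Ohmic velocity $F/\gamma+O(|F|^3)$; or it tends to the fast root, of order $|F|^{-1/2}$; or the particle runs away with asymptotically constant acceleration. Below any prescribed energy only the first possibility occurs if $F$ is small enough, and the convergence is exponential for localized initial fields. The proof carries the radiation damping method of Komech, Kopylova and Spohn over to a system which radiates an infinite amount of energy.
\end{abstract}

\section{Introduction}

This paper concerns a particle of mass $m$ and position $q\in\R^d$, $d\ge1$, which is pulled by a constant force $F\in\R^d$ through a homogeneous medium. To each point $x\in\R^d$ is attached a real wave field $\vp(x,\cdot)$ on $\R^n$, $n\ge3$, called a membrane. The membranes interact only with the particle. The energy is
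\begin{equation}\label{H}
{\cal H}=\frac m2|\dot q|^2-F\cdot q+\frac12\iint(|\dot\vp|^2+|\nabla_y\vp|^2)\,dx\,dy
+\iint\vp(x,y)\rho_1(x-q)\rho_2(y)\,dx\,dy,
\end{equation}
and the equations of motion are
\begin{equation}\label{sys}
\begin{aligned}
\ddot\vp(x,y,t)&=\Delta_y\vp(x,y,t)-\rho_1(x-q(t))\rho_2(y),\\
m\ddot q(t)&=F+\iint\vp(x,y,t)\,\nabla\rho_1(x-q(t))\,\rho_2(y)\,dx\,dy .
\end{aligned}
\end{equation}
Bruneau and De Bi\`evre \cite{BD} introduced this model in order to derive Ohm's law from reversible dynamics: for $n=3$ the particle should forget its initial state and acquire a velocity proportional to the small force $F$. They take unit mass and wave speed $c$. Multiplying time by $c$, and the field and the force by $c^2$, one obtains \eqref{sys} with
\[
m=c^4 .
\]
Thus a large wave speed means a heavy particle, on which the medium acts weakly.

The coupling functions are assumed to be real and radial (even, if $d=1$), with
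\begin{equation}\label{C}
\rho_1\in C_0^\infty(\{|x|<R\}),\qquad \rho_2\in C_0^\infty(\{|y|<R\}),\qquad
\int\rho_1\,dx\ne0,\qquad\int\rho_2\,dy\ne0 .
\end{equation}
Put
\begin{equation}\label{ker}
G(\cdot,s)=\frac{\sin(s|\nabla_y|)}{|\nabla_y|}\rho_2,\quad
\kappa(s)=\int G(y,s)\rho_2(y)\,dy,\quad
\Sigma(x)=\int\rho_1(x')\rho_1(x'-x)\,dx' .
\end{equation}
A particle which has always moved with velocity $v$ is accompanied by the field $\vp_v(x-q,y)$ and feels the friction force $-f(v)$, where
\begin{equation}\label{tw}
\vp_v(x,y)=-\int_0^\infty\rho_1(x+sv)G(y,s)\,ds,\qquad
f(v)=-\int_0^\infty\kappa(s)\nabla\Sigma(sv)\,ds .
\end{equation}
This travelling wave solves \eqref{sys} if $f(v)=F$. For small $F\neq0$ there are exactly two roots (Lemma \ref{lf}). They are positive multiples of $F$, and
\begin{equation}\label{roots}
|v_-(F)|\sim(|F|/\gamma)^{1/(n-2)},\qquad |v_+(F)|\sim(\beta/|F|)^{1/2},\qquad F\to0,
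\end{equation}
with constants $\beta,\gamma>0$. For $n=3$ the slow root obeys Ohm's law $v_-(F)=F/\gamma+O(|F|^3)$.

We fix $m_0>0$ and treat all masses $m\ge m_0$ at once. We need the Wiener condition only on a bounded set of frequencies:
\begin{equation}\label{W}
\hat\rho_2(k)\ne0\quad\text{for }|k|\le M:=\frac{8\sqrt d\,\Lambda}{m_0},\qquad\text{where }
\Lambda:=\sup_x\|\nabla^2\Sigma(x)\|\int_0^\infty s|\kappa(s)|\,ds .
\end{equation}
If $\hat\rho_2$ has no real zeros, which is the usual Wiener condition of \cite{KSK,KKS}, then \eqref{W} holds for every $m_0>0$, and our results apply to every wave speed. A nonnegative example is $\sum_{l\ge1}a_l\,(\chi*\chi)(ly)$, where $\chi\ge0$ is a radial bump function and $a_l>0$ decrease rapidly. For an arbitrary $\rho_2$ satisfying \eqref{C}, condition \eqref{W} holds when $m_0$ is large. Hence it is no restriction in the weak coupling regime. For light particles the zeros of $\hat\rho_2$ can destroy the friction (Remark \ref{rW}).

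Our first result says that there is $F_0>0$, independent of $m\ge m_0$ and of the initial state, such that for $0<|F|\le F_0$ each finite energy solution has one of the asymptotics
\begin{equation}\label{tri}
\dot q(t)\to v_-(F),\qquad\text{or}\qquad\dot q(t)\to v_+(F),\qquad\text{or}\qquad m\ddot q(t)\to F,\qquad t\to\infty .
\end{equation}
All three occur. Our second result says that all solutions below a prescribed energy have the first asymptotics if $F$ is small enough. Moreover, for localized initial fields,
\begin{equation}\label{expi}
q(t)=q_\infty+v_-(F)\,t+O(e^{-\alpha t}),\qquad\alpha>0 .
\end{equation}
In the units of \cite{BD} the range of forces is $|F|\le F_0c^{-2}$. The order in $c$ is optimal, since $f$ is bounded and there are no travelling waves for $|F|>c^{-2}\max|f|$. We make no claim about the forces between these two thresholds.
\medskip

The new features are these.
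\smallskip

\noindent I. The terminal velocity, and Ohm's law, are obtained with no weak coupling assumption.
\smallskip

\noindent II. All finite energy solutions are classified, with no condition on the size or decay of the data.
\smallskip

\noindent III. The nonlinear friction laws $|f(v)|\sim\gamma|v|^{n-2}$, $n>3$, are covered as well.
\medskip

The closest earlier result is \cite[Theorem 2]{BD}. It gives \eqref{expi} for $n=3$ and sufficiently large $c$, when the initial field is localized and the force and the energy obey bounds depending on $c$. It also identifies the exponent $\alpha$ for large $c$, which we do not attempt. To our knowledge this has remained the only theorem on the terminal velocity in the model; it is still the one quoted in the recent study \cite{GMOR} of several particles. More is known when the external potential is bounded below. Relaxation in a confining potential is proved in \cite{BD}, and Vavasseur \cite{V} proved the decay of the velocities for $N$ particles. Kinetic and quantum versions of the model are studied in \cite{DGV,DFS}.

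For a body driven through a free gas, Caprino, Marchioro and Pulvirenti \cite{CMP} proved convergence to the terminal velocity from nearby initial velocities. Fr\"ohlich, Gang and Soffer \cite{FGS} proved that a slow tracer particle in an ideal Bose gas comes to rest in the absence of a force. The picture of a slow and a fast forced travelling wave is described for the Bose gas in \cite{FG,Fr}.
\medskip

Our method comes from the work of Komech, Spohn and Kunze \cite{KSK} and of Komech, Kopylova and Spohn \cite{KKS} on a confined particle in a scalar field. There the total radiated energy is finite, the radiation amplitude is a convolution with the coupling function, and the Wiener Tauberian theorem forces the motion to stop. The observation of \cite{KKS} is that it suffices to watch the radiation in a small cap of directions, chosen according to the maximal speed, so that the particle may be arbitrarily fast.

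For $F\ne0$ the energy \eqref{H} is not bounded below, and even the travelling wave radiates forever. We therefore measure the radiation relative to a uniform motion with velocity $v=v_-(F)$. This leads to an exact identity (Proposition \ref{pid}) for a radiation integral with the weight
\[
\frac{J(\lambda)-J(\xi\cdot v)}{\lambda-\xi\cdot v}.
\]
Here $J$ is the spectral density of a membrane, $\lambda$ is the frequency, and $\xi$ is the wave vector dual to $x$. The identity is related to the use of the energy minus $v$ times the momentum in \cite{KS}, and to the method of positive kernels for Volterra equations \cite{GLS}. Our weight, however, changes sign, so that a qualitative Tauberian theorem is of no use. We replace it by an inequality, valid for $\xi$ in a small sector (Lemma \ref{ltau}), which shows that the positive part of the radiation integral dominates. This settles all solutions whose speed falls below a fixed level at arbitrarily late times. For the remaining solutions the memory of the medium is short, and the velocity follows a perturbed gradient flow.
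\medskip

In \S\ref{s2} we reduce the system to an equation with memory and state the theorems. In \S\ref{s3} we study the friction force and the incident wave. The radiation integral is computed in \S\ref{s4} and used in \S\ref{s5} to prove the relaxation to $v_-$. In \S\ref{s6} we treat fast particles and complete the proof of \eqref{tri}. The rate \eqref{expi} is obtained in \S\ref{s7}.

\section{Existence of dynamics and main results}\label{s2}

Conditions \eqref{C}, \eqref{W} and $m\ge m_0$ are assumed throughout. Unless stated otherwise, the positive constants $C,C_i,c_i$ depend only on $\rho_1,\rho_2,m_0$. The Fourier transform is $\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$. For $n=3$ the power $|\cdot|^{n-3}$ means $1$, also at the origin.

\begin{definition}
i) $\cF$ is the completion of the real space $C_0^\infty(\R^{d+n})\oplus C_0^\infty(\R^{d+n})$ in the norm $E^{1/2}$, where
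\[
E(\Phi)=\frac12\iint(|\nabla_y\vp_0|^2+|\vp_1|^2)\,dx\,dy,\qquad\Phi=(\vp_0,\vp_1).
\]
ii) The local energy seminorms are
\[
\|\Phi\|_L^2=\int_{\R^d}dx\int_{|y|<L}(|\vp_0|^2+|\nabla_y\vp_0|^2+|\vp_1|^2)\,dy,\qquad L>0 .
\]
iii) A finite energy solution is a distributional solution of \eqref{sys} with $(\vp,\dot\vp)\in C([0,\infty),\cF)$ and $q\in C^2([0,\infty),\R^d)$.
\end{definition}

Hardy's inequality gives $\|\Phi\|_L^2\le C(L)E(\Phi)$. Let $W(t)$ be the group of the free equation $\ddot\vp=\Delta_y\vp$; it preserves $E$. Inside the light cone the fundamental solution vanishes for odd $n$, and is a multiple of $(t^2-|y|^2)^{-(n-1)/2}$ for even $n$. Hence, as $t\to\infty$,
\begin{equation}\label{led}
\|W(t)\Phi\|_L=O(t^{-3})\ \text{ for }\Phi\in C_0^\infty\oplus C_0^\infty,\qquad
\|W(t)\Phi\|_L\to0\ \text{ for }\Phi\in\cF,
\end{equation}
the second statement by density. For the same reason $G$ and its first derivatives are $O(s^{-3})$ for bounded $y$. The kernel $\kappa$ is smooth and odd, and
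\begin{equation}\label{kb}
\kappa'(0)=\|\rho_2\|_{L^2}^2,\qquad|\kappa(s)|\le C\min(s,s^{-3}),\quad s>0 .
\end{equation}
In particular $0<\Lambda<\infty$. If $n$ is odd, then $\kappa(s)=0$ for $s\ge2R$. Note also that $\Sigma(x)=0$ for $|x|\ge2R$.

Given an initial field $\Phi_0\in\cF$, let $\vp^0(t)$ be the first component of $W(t)\Phi_0$, and put
\[
h(x,t)=\int\vp^0(x,y,t)\rho_2(y)\,dy .
\]

\begin{lemma}\label{lex}
For any $\Phi_0\in\cF$ and $q(0),\dot q(0)\in\R^d$ there is a unique finite energy solution. It satisfies
\begin{equation}\label{red}
m\ddot q(t)=F+g(t)+S(t),
\end{equation}
where
\begin{equation}\label{gS}
g(t)=\int h(x,t)\nabla\rho_1(x-q(t))\,dx,\qquad
S(t)=\int_0^t\kappa(s)\nabla\Sigma(q(t)-q(t-s))\,ds .
\end{equation}
Moreover, $|S(t)|\le C$ and $|g(t)|\le C\|W(t)\Phi_0\|_R$. Thus $g(t)\to0$, and $\ddot q$ is bounded.
\end{lemma}

\begin{proof}
By Duhamel's formula the first equation of \eqref{sys} is equivalent to
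\begin{equation}\label{duh}
(\vp,\dot\vp)(t)=W(t)\Phi_0-\int_0^t\rho_1(x-q(t-s))\,\big(G(y,s),\dot G(y,s)\big)\,ds .
\end{equation}
Substitution in the second equation gives \eqref{red}. The bounds for $S$ and $g$ follow from \eqref{kb} and the Cauchy--Schwarz inequality. The right-hand side of \eqref{red} is continuous in $t$, bounded, and globally Lipschitz with respect to $q\in C([0,t],\R^d)$. So Picard iteration gives a unique global solution.
\end{proof}

Let $\Phi_v=-\int_0^\infty\rho_1(x+sv)(G(y,s),\dot G(y,s))\,ds$ be the Cauchy data of the travelling wave \eqref{tw}. The first theorem classifies all solutions.

\begin{theorem}\label{t1}
Let \eqref{C} and \eqref{W} hold. There is $F_0=F_0(\rho_1,\rho_2,m_0)>0$ such that, for $m\ge m_0$ and $0<|F|\le F_0$, every finite energy solution of \eqref{sys} has exactly one of the following properties as $t\to\infty$:
\begin{itemize}
\item[\rm(I)] $\dot q(t)\to v_-(F)$, and $\int_0^\infty|\dot q(t)-v_-(F)|^2dt<\infty$;
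\item[\rm(II)] $\dot q(t)\to v_+(F)$;
\item[\rm(III)] $m\ddot q(t)\to F$.
\end{itemize}
In cases {\rm(I)} and {\rm(II)}, with $v=\lim\dot q(t)$,
\begin{equation}\label{fc}
\big\|(\vp,\dot\vp)(q(t)+\cdot\,,\cdot\,,t)-\Phi_v\big\|_L\to0\qquad\text{for all }L>0 .
\end{equation}
\end{theorem}

The second theorem describes the domain of attraction and the rate in case (I). For $n=3$ it includes $F=0$, with $v_-(0)=0$.

\begin{theorem}\label{t2}
Let \eqref{C} and \eqref{W} hold, $m\ge m_0$ and $|F|\le F_0$. If $n>3$, let $F\ne0$.

\noindent i) For each $K\ge1$ there is $F_K=F_K(\rho_1,\rho_2,m_0)>0$ such that {\rm(I)} holds whenever
\[
|F|\le F_K,\qquad|\dot q(0)|\le K,\qquad E(\Phi_0)\le mK^2 .
\]
ii) Let {\rm(I)} hold. Suppose that either {\rm(a)} $n$ is odd and $\Phi_0$ vanishes for large $|y|$, or {\rm(b)} $F\ne0$ and $\Phi_0$ vanishes for large $|x|$. Then there are $\alpha>0$ and $q_\infty\in\R^d$ such that
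\begin{equation}\label{exp}
|\dot q(t)-v_-(F)|+|q(t)-q_\infty-v_-(F)t|=O(e^{-\alpha t}),\qquad t\to\infty .
\end{equation}
\end{theorem}

\section{Friction force and incident wave}\label{s3}

We have
\begin{equation}\label{sig}
\Sigma(x)=\int e^{i\xi\cdot x}d\sigma(\xi),\qquad d\sigma(\xi)=(2\pi)^{-d}|\hat\rho_1(\xi)|^2d\xi .
\end{equation}
All moments of $\sigma$ are finite, and its density is radial and positive near $\xi=0$. We regard the radial function $\hat\rho_2$ as a real, even Schwartz function of one variable. In polar coordinates
\[
\kappa(s)=(2\pi)^{-n}|S^{n-1}|\int_0^\infty\lambda^{n-2}\hat\rho_2(\lambda)^2\sin\lambda s\,d\lambda .
\]
Inverting the sine transform, we obtain the spectral density
\begin{equation}\label{J}
J(\lambda):=\int_0^\infty\kappa(s)\sin\lambda s\,ds=\lambda j(\lambda),\qquad
j(\lambda)=\omega_n|\lambda|^{n-3}\hat\rho_2(\lambda)^2\ge0,
\end{equation}
where $\omega_n=\frac\pi2(2\pi)^{-n}|S^{n-1}|$. The functions $j$ and $J'$ are bounded and continuous, and
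\begin{equation}\label{J0}
J'(\lambda)=(n-2)\,\omega_n\hat\rho_2(0)^2|\lambda|^{n-3}+O(|\lambda|^{n-1}),\qquad\lambda\in\R .
\end{equation}

\begin{lemma}\label{lf}
One has $f(v)=f_0(|v|)v/|v|$, where $f_0>0$ on $(0,\infty)$ and
\begin{equation}\label{fas}
f_0(r)=\gamma r^{n-2}+O(r^n)\quad(r\to0),\qquad\quad f_0(r)=r^{-2}B(1/r)\quad(r>0).
\end{equation}
Here $\gamma>0$, $B\in C^\infty(\R)$ and $\beta:=B(0)>0$. For small $F\ne0$ the equation $f(v)=F$ has exactly two roots, and they satisfy \eqref{roots}.
\end{lemma}

\begin{proof}
By \eqref{tw}, \eqref{sig} and \eqref{J}, $f(v)=\int\xi J(\xi\cdot v)\,d\sigma$. Hence $f$ has the stated form with $f_0(r)=\int\xi_1J(r\xi_1)\,d\sigma>0$. By \eqref{J0},
\[
f_0'(r)=(n-2)\gamma r^{n-3}+O(r^{n-1}),\qquad\gamma=\omega_n\hat\rho_2(0)^2\int|\xi_1|^{n-1}d\sigma .
\]
Next write $\kappa(s)=s\kappa_1(s)$ with smooth $\kappa_1$, and let $e_1,\dots,e_d$ be the coordinate vectors. A change of variable in \eqref{tw} gives the second formula of \eqref{fas}, with
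\[
B(u)=-\int_0^{2R}s\,\kappa_1(us)\,\partial_1\Sigma(se_1)\,ds .
\]
Integration by parts yields
\[
B(0)=\|\rho_2\|_{L^2}^2\int_0^\infty\Sigma(se_1)\,ds
=\frac12\|\rho_2\|_{L^2}^2\int\Big(\int\rho_1\,dx_1\Big)^2dx_2\dots dx_d>0 .
\]
Thus the positive function $f_0$ increases strictly from $0$ near the origin and decreases strictly to $0$ near infinity. The last assertion follows.
\end{proof}

The next lemma will bound the work of the incident wave by the radiation.

\begin{lemma}\label{lh}
Let $U\in L^2(\R^d\times\R)$ vanish for large $|t|$, and let $\tilde U(x,\lambda)=\int e^{i\lambda t}U(x,t)\,dt$. Then
\begin{equation}\label{hU}
\Big|\iint hU\,dx\,dt\Big|^2\le CE(\Phi_0)\iint j(\lambda)|\tilde U(x,\lambda)|^2dx\,d\lambda .
\end{equation}
Moreover, for any continuous trajectory $q$, the force $g$ of \eqref{gS} satisfies
\begin{equation}\label{gL2}
\int_0^\infty|g(t)|^2dt\le CE(\Phi_0).
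\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_0=(\vp_0,\vp_1)$. Taking the Fourier transform in $y$, we have
\[
h(x,t)=(2\pi)^{-n}\int\frac{\hat\rho_2(k)}{|k|}\Big(|k|\hat\vp_0(x,k)\cos t|k|+\hat\vp_1(x,k)\sin t|k|\Big)dk .
\]
Multiply by $U$, integrate in $t$, and apply the Cauchy--Schwarz inequality in $(x,k)$. The left-hand side of \eqref{hU} is then at most
\[
CE(\Phi_0)\iint\frac{\hat\rho_2(k)^2}{|k|^2}\Big(|\tilde U(x,|k|)|^2+|\tilde U(x,-|k|)|^2\Big)dx\,dk ,
\]
and polar coordinates give \eqref{hU}. Since $j$ is bounded, duality gives $\|h\|^2_{L^2(\R^{d+1})}\le CE(\Phi_0)$. This implies \eqref{gL2}.
\end{proof}

\section{Radiation relative to a uniform motion}\label{s4}

Fix a finite energy solution, a root $v$ of $f(v)=F$, and times $0\le a<T$. Put
\[
z(t)=\dot q(t)-v,\qquad N=\|z\| ,
\]
where $\|\cdot\|$ denotes the norm of $L^2(a,T)$ in this section and the next. We replace the history before time $a$ by a uniform motion:
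\[
q_a(t)=q(t)\ \text{ for }t\ge a,\qquad q_a(t)=q(a)+(t-a)v\ \text{ for }t<a .
\]
For $t\ge a$ equation \eqref{red} becomes
\begin{equation}\label{zeq}
m\dot z=D+b,\qquad b=g+r_a,
\end{equation}
where
\begin{align}
D(t)&=\int_0^\infty\kappa(s)\big[\nabla\Sigma(q(t)-q_a(t-s))-\nabla\Sigma(sv)\big]ds,\label{D}\\
r_a(t)&=S(t)-\int_0^\infty\kappa(s)\nabla\Sigma(q(t)-q_a(t-s))\,ds .\label{ra}
\end{align}
Only $s>t-a$ contributes to $r_a$. So, whatever the history was, \eqref{kb} gives
\begin{equation}\label{rab}
|r_a(t)|\le C(1+t-a)^{-2}.
\end{equation}
The two arguments of $\nabla\Sigma$ in \eqref{D} differ by $\int_{\max(a,t-s)}^tz(t')\,dt'$. The $L^2(a,T)$-norm of this function is at most $sN$. Hence
\begin{equation}\label{dz}
m\|\dot z\|\le\Lambda N+\|b\| .
\end{equation}

Define the radiation amplitude
\begin{equation}\label{A}
A(\xi,\lambda)=\int_a^T\xi\cdot z(t)\,e^{i(\xi\cdot q(t)-\lambda t)}\,dt
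\end{equation}
and the integrals
\begin{align*}
\cQ&=\frac1{2\pi}\int d\sigma(\xi)\int\frac{J(\lambda)-J(\xi\cdot v)}{\lambda-\xi\cdot v}\,|A(\xi,\lambda)|^2d\lambda,\\
\cR&=\frac1{2\pi}\int d\sigma(\xi)\int j(\lambda)\,|A(\xi,\lambda)|^2d\lambda,\\
\cL&=\frac1{2\pi}\int d\sigma(\xi)\,|\xi\cdot v|^{n-3}\int_{|\lambda-\xi\cdot v|\le M}|A(\xi,\lambda)|^2d\lambda .
\end{align*}
They converge absolutely, because $\frac1{2\pi}\int|A|^2d\lambda\le|\xi|^2N^2$.

\begin{pro}\label{pid}
The following balance holds:
\begin{equation}\label{id}
\frac m2|z(T)|^2+\cQ=\frac m2|z(a)|^2+\int_a^Tz\cdot b\,dt .
\end{equation}
\end{pro}

\begin{proof}
By \eqref{zeq} we have to show that $\int_a^Tz\cdot D\,dt=-\cQ$.
\smallskip

\noindent{\it Step i).} For fixed $\xi$ put $\nu=\xi\cdot v$ and $w(t)=e^{i\xi\cdot(q_a(t)-vt)}$. Let $u=\dot w=i(\xi\cdot z)w$ on $[a,T]$, and $u=0$ elsewhere. Since $w$ is constant for $t\le a$,
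\[
w(t)-w(t-s)=\int_0^su(t-r)\,dr,\qquad t\le T,\quad s\ge0 .
\]
Using \eqref{sig} and $|w|=1$, we get for $t\in[a,T]$
\begin{align*}
z(t)\cdot D(t)&=\int d\sigma\int_0^\infty\kappa(s)e^{i\nu s}\,i\xi\cdot z(t)\,\big[w(t)\overline{w(t-s)}-1\big]ds\\
&=-\int d\sigma\int_0^\infty\kappa(s)e^{i\nu s}\int_0^su(t)\overline{u(t-r)}\,dr\,ds .
\end{align*}
{\it Step ii).} By Plancherel's theorem, $\int u(t)\overline{u(t-r)}\,dt=\frac1{2\pi}\int|\hat u(\mu)|^2e^{i\mu r}d\mu$. Fubini's theorem applies since $s\kappa(s)$ is integrable. Therefore
\[
\int_a^Tz\cdot D\,dt=-\frac1{2\pi}\int d\sigma\int d\mu\,|\hat u(\mu)|^2\int_0^\infty\kappa(s)\,\frac{e^{i(\nu+\mu)s}-e^{i\nu s}}{i\mu}\,ds .
\]
The left-hand side is real. The real part of the last integral is $(J(\nu+\mu)-J(\nu))/\mu$, and $\hat u(\mu)=iA(\xi,\nu+\mu)$. The substitution $\lambda=\nu+\mu$ completes the proof.
\end{proof}

Apply \eqref{hU} to $U(x,t)=z(t)\cdot\nabla\rho_1(x-q(t))$, cut off to $t\in[a,T]$. Here $\int|\tilde U(x,\lambda)|^2dx=\int|A(\xi,\lambda)|^2d\sigma$, so that
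\begin{equation}\label{work}
\Big|\int_a^Tz\cdot g\,dt\Big|^2\le CE(\Phi_0)\,\cR .
\end{equation}
Neither \eqref{gL2} nor \eqref{work} uses the equation of motion. Both hold for the force which any free wave exerts along the given trajectory, with the energy of that wave on the right.

The weight in $\cQ$ is not positive, since $J$ vanishes at infinity. However, its negative part is of higher order in $\xi\cdot v$ than its positive part.

\begin{lemma}\label{lQ}
There are $c_0,C_0>0$ such that
\begin{equation}\label{Qlow}
\cQ\ge c_0\cR+c_0\cL-C_0|v|^{n-2}N^2 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove, for all real $\lambda\ne\nu$, that
\begin{equation}\label{pw}
\frac{J(\lambda)-J(\nu)}{\lambda-\nu}\ge c_0j(\lambda)+c_0|\nu|^{n-3}\mathbf 1_{\{|\lambda-\nu|\le M\}}-C|\nu|^{n-2}.
\end{equation}
By \eqref{J0} and \eqref{W} there are $\lambda_0\in(0,1]$ and $c_1>0$ such that $J'(\lambda)\ge c_1|\lambda|^{n-3}$ for $|\lambda|\le\lambda_0$, and $j(\lambda)\ge c_1$ for $\lambda_0\le|\lambda|\le M+\lambda_0$. Also $j(\lambda)\le C|\lambda|^{n-3}$ everywhere.

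i) Let $|\nu|\le\lambda_0/2$ and $|\lambda|\le\lambda_0$. The quotient is the mean of $J'(s)$ over the interval between $\nu$ and $\lambda$. On at least a quarter of this interval, $|s|\ge\frac12\max(|\nu|,|\lambda|)$. So the quotient is at least $2^{1-n}c_1\max(|\nu|,|\lambda|)^{n-3}$, and \eqref{pw} holds for small $c_0$.

ii) Let $|\nu|\le\lambda_0/2$ and $|\lambda|>\lambda_0$. The quotient equals
\[
\frac{\lambda}{\lambda-\nu}\,j(\lambda)-\frac{J(\nu)}{\lambda-\nu}\ \ge\ \frac23j(\lambda)-C|\nu|^{n-2}.
\]
If $|\lambda-\nu|\le M$, then $j(\lambda)\ge c_1\ge c_1|\nu|^{n-3}$. Again \eqref{pw} holds for small $c_0$.

iii) Let $|\nu|>\lambda_0/2$. The quotient and $j$ are bounded, so \eqref{pw} holds for large $C$.
\end{proof}

\section{Relaxation of the particle velocity}\label{s5}

The following inequality takes the place of the Tauberian theorem. It shows that a fixed part of the deviation $z$ is visible in the frequency band where \eqref{W} holds.

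\begin{lemma}\label{ltau}
There is $C_1>0$, and for each $V\ge1$ there is $\theta_1(V)>0$, with the following property. If $|z|\le V$ on $[a,T]$, then
\begin{equation}\label{tau}
\cL\ge\theta_1(V)|v|^{n-3}\big(N^2-C_1Z^2\big),\qquad Z^2:=|z(a)|^2+|z(T)|^2+m^{-2}\|b\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $l$ with $\|e_l\cdot z\|\ge N/\sqrt d$, and consider the sector
\[
\Xi_l=\Big\{\xi=|\xi|\omega:\ \ 0<|\xi|\le\frac\Lambda{m_0V},\ \ |\omega-e_l|\le\frac1{2\sqrt d}\Big\}.
\]
For $\xi\in\Xi_l$ let $u(t)=\omega\cdot z(t)\,e^{i\xi\cdot(q(t)-vt)}$ on $[a,T]$, and $u=0$ elsewhere. Then $|\xi|\hat u(\mu)=A(\xi,\xi\cdot v+\mu)$. By \eqref{dz} and the definition of $M$,
\[
\|u\|\ge\frac N{2\sqrt d},\qquad
\|\dot u\|\le\|\dot z\|+|\xi|VN\le\frac{2\Lambda N}{m_0}+Z=\frac{MN}{4\sqrt d}+Z .
\]
Integration by parts gives
\[
i\mu\,\hat u(\mu)=\int_a^Te^{-i\mu t}\dot u\,dt+u(a)e^{-i\mu a}-u(T)e^{-i\mu T}.
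\]
Consequently,
\[
\Big(\frac1{2\pi}\int_{|\mu|>M}|\hat u|^2d\mu\Big)^{1/2}
\le\frac{\|\dot u\|}M+\frac{|z(a)|+|z(T)|}{\sqrt{\pi M}}\le\frac N{4\sqrt d}+CZ .
\]
By Plancherel's theorem, the same expression over $|\mu|\le M$ is at least $N/(4\sqrt d)-CZ$. Hence
\[
\frac1{2\pi}\int_{|\lambda-\xi\cdot v|\le M}|A(\xi,\lambda)|^2d\lambda\ge\frac{|\xi|^2}{32d}\big(N^2-C_1Z^2\big),\qquad\xi\in\Xi_l .
\]
If $N^2\le C_1Z^2$, then \eqref{tau} is trivial. Otherwise we integrate over $\Xi_l$ and obtain \eqref{tau} with
\[
\theta_1(V)=\frac1{32d}\,\min_l\,\min_{|e|=1}\int_{\Xi_l}|\xi|^2|\xi\cdot e|^{n-3}d\sigma>0 .\qedhere
\]
\end{proof}

\begin{pro}\label{pdis}
For each $V\ge1$ there are $\theta(V)>0$ and $v_0(V)\in(0,1]$, independent of $m\ge m_0$, with the following property. If $|v|\le v_0(V)$ and $|z|\le V$ on $[a,T]$, then
\begin{equation}\label{dis}
\frac m4|z(T)|^2+c_0\cR+\theta(V)|v|^{n-3}N^2\le m|z(a)|^2+\frac{\|b\|^2}m+\int_a^Tz\cdot b\,dt .
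\end{equation}
\end{pro}

\begin{proof}
Choose $\theta>0$ with $2\theta\le c_0\theta_1(V)$ and $2\theta C_1\le m_0/4$, and put $v_0=\min(1,\theta/C_0)$. Since $\cL\ge0$, inequality \eqref{tau} remains true when $\theta_1$ is decreased. Therefore
\[
c_0\cL\ge2\theta|v|^{n-3}N^2-\frac m4Z^2 .
\]
Now \eqref{Qlow} gives $\cQ\ge c_0\cR+\theta|v|^{n-3}N^2-\frac m4Z^2$. Insert this in \eqref{id}.
\end{proof}

The conservation of energy gives no bound on the speed. We obtain one from \eqref{dis} itself.

\begin{pro}\label{pcap}
For each $K\ge1$ there is $F_K>0$, independent of $m\ge m_0$, with the following property. Let $|F|\le F_K$, and $F\ne0$ if $n>3$. Suppose that, for some $a\ge0$ and some splitting $\Phi_0=\Phi'+\Phi''$,
\begin{equation}\label{cap}
|\dot q(a)|\le K,\qquad E(\Phi')\le mK^2,\qquad\|W(t)\Phi''\|_R\le(1+t-a)^{-2}\quad\text{for }t\ge a .
\end{equation}
Then {\rm(I)} holds.
\end{pro}

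\begin{proof}
Take $v=v_-(F)$. Let $V>2K$, and suppose that $|v|\le v_0(V)$. Then $|z(a)|\le2K<V$. Let $T>a$ be any time such that $|z|\le V$ on $[a,T]$.

Write $b=g'+r$, where $g'$ is the force exerted by the wave $W(t)\Phi'$. By \eqref{rab} and \eqref{cap}, $|r(t)|\le C(1+t-a)^{-2}$. Applying \eqref{gL2} and \eqref{work} to $g'$, we find
\[
\|b\|^2\le C(mK^2+1),\qquad
\Big|\int_a^Tz\cdot b\,dt\Big|\le CK\sqrt{m\cR}+CV\le c_0\cR+CmK^2+CV .
\]
Since $m\ge m_0$, inequality \eqref{dis} implies
\begin{equation}\label{boot}
\frac m4|z(T)|^2+\theta(V)|v|^{n-3}\int_a^T|z|^2dt\le C_2\,m\,(K^2+V),
\end{equation}
where $C_2$ does not depend on $K$, $V$, $m$, $a$ or $T$.

Now fix $V>2K$ with $V^2>4C_2(K^2+V)$. Then choose $F_K$ so that $v_-(F)$ exists and $|v_-(F)|\le v_0(V)$ for $|F|\le F_K$. By \eqref{boot}, $|z(T)|<V$. So $|z|$ never reaches the value $V$ after time $a$, and \eqref{boot} holds for all $T>a$. As $|v|^{n-3}>0$, we get $z\in L^2(0,\infty)$. Finally, $\dot z$ is bounded by Lemma \ref{lex}, and hence $z(t)\to0$.
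\end{proof}

With $a=0$ and $\Phi''=0$ this proves Theorem \ref{t2} i). Late starting times give the following.

\begin{cor}\label{ccap}
If $0<|F|\le F_K$ and $\liminf_{t\to\infty}|\dot q(t)|<K$, then {\rm(I)} holds, whatever the initial energy.
\end{cor}

\begin{proof}
Choose $\Phi''\in C_0^\infty\oplus C_0^\infty$ with $E(\Phi_0-\Phi'')\le m$. By \eqref{led}, the last condition of \eqref{cap} holds for all large $a$. The first holds for some arbitrarily large $a$.
\end{proof}

\begin{remark}\label{rW}
Theorem \ref{t2} is false without \eqref{W}, because of radiationless orbits of the kind found by Schott \cite{Sch}. Let $n=3$, $d\ge2$ and $F=0$. Let $\rho_2$ be the convolution of a nonnegative radial bump function with the surface measure of the sphere $|y|=\pi$. Then $\hat\rho_2(\lambda)$ contains the factor $\lambda^{-1}\sin\pi\lambda$, so $J$ vanishes at all integers. Also $\kappa(s)\ge0$ for $s\ge0$, by Kirchhoff's formula.

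Write $\nabla\Sigma(x)=-\chi(x)x$, where $\chi$ is smooth and radial, and $\chi(0)>0$. Consider the circular motion $q(t)=\ve(\cos t,\sin t,0,\dots,0)$. The function $\chi_\ve(s)=\chi(q(t)-q(t-s))$ does not depend on $t$. It is even and $2\pi$-periodic, and it is positive if $\ve$ is small. The force of the medium is
\[
-q(t)\int_0^\infty\kappa(s)\chi_\ve(s)(1-\cos s)\,ds-\dot q(t)\int_0^\infty\kappa(s)\chi_\ve(s)\sin s\,ds .
\]
The second integral vanishes, as one sees by expanding $\chi_\ve(s)\sin s$ in a sine series. The first is positive, and we take it for $m$. Let $\Phi_0$ be the field which this motion creates from zero data during the time interval $[-2R,0]$. Since $\kappa(s)=0$ for $s\ge2R$, we obtain a finite energy solution which rotates forever.
\end{remark}

\section{Transitions to travelling waves and runaway solutions}\label{s6}

It remains to treat the particles which stay fast. For them the force of the medium is almost instantaneous.

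\begin{lemma}\label{lad}
Let $|\ddot q|\le\eta$ on $[t_1,\infty)$, where $\eta>0$ and $t_1\ge0$. If $t>t_1$ and $r=|\dot q(t)|>0$, then
\begin{equation}\label{ad}
|S(t)+f(\dot q(t))|\le C\big(\eta r^{-4}+\eta^2r^{-2}+(t-t_1)^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We compare the integrals in \eqref{gS} and \eqref{tw}. Put $s_1=\min(r/\eta,\,t-t_1)$. For $0\le s\le s_1$,
\[
|q(t)-q(t-s)-s\dot q(t)|\le\eta s^2/2\le rs/2 .
\]
Hence both integrands vanish for $4R/r\le s\le s_1$. By \eqref{kb}, the interval $[0,s_1]$ contributes at most $C\int_0^{4R/r}\eta s^3ds\le C\eta r^{-4}$. The values $s>s_1$ contribute at most $Cs_1^{-2}$.
\end{proof}

\begin{pro}\label{pfast}
There are $K_*\ge2$ and $F_*\in(0,1]$, independent of $m\ge m_0$, with the following property. If $0<|F|\le F_*$ and $\liminf_{t\to\infty}|\dot q(t)|\ge K_*$, then {\rm(II)} or {\rm(III)} holds.
\end{pro}

\begin{proof}
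The constants are chosen in this order: a small $\delta\in(0,1/2)$ in Step iii), then a small $\ve>0$ in Step ii), and finally $K_*$ and $F_*$.
\smallskip

\noindent{\it Step i).} By Lemma \ref{lex}, $|\ddot q|\le C$ for large $t$. Then \eqref{ad} and \eqref{fas} give $|S(t)|\le CK_*^{-2}$ for large $t$. So in fact $|\ddot q|\le\eta:=C(F_*+K_*^{-2})$ for large $t$. Apply \eqref{ad} once more with this $\eta$, and use $f(v)=\beta v/|v|^3+O(|v|^{-3})$ for $|v|\ge1$. If $K_*$ is large and $F_*$ is small in terms of $\ve$, we obtain
\begin{equation}\label{ode}
\Big|m\ddot q-F+\beta\frac{\dot q}{|\dot q|^3}\Big|\le\frac{\ve\beta}{|\dot q|^2}+o(1),\qquad t\to\infty .
\end{equation}
Put $\ell=(\beta/|F|)^{1/2}$, $e=F/|F|$ and $X=\dot q/\ell$. Let a prime denote the derivative with respect to $|F|t/(m\ell)$. For large times, \eqref{ode} implies
\begin{equation}\label{grad}
|X'-\nabla P(X)|\le\ve(1+|X|^{-2}),\qquad P(X):=e\cdot X+\frac1{|X|}.
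\end{equation}

\noindent{\it Step ii).} The gradient $\nabla P=e-X/|X|^3$ vanishes only at $X=e$, and this zero is nondegenerate. Taking into account its behavior at the origin and at infinity, we have
\[
|\nabla P(X)|\ge c_2\min(1,|X-e|)\,(1+|X|^{-2}),\qquad X\ne0 .
\]
Let $\mathcal B$ be the closed ball with center $e$ and radius $2\ve/c_2$, where $\ve$ is so small that this radius is less than $\delta/2$. Outside $\mathcal B$ the right-hand side of \eqref{grad} is at most $|\nabla P|/2$. Therefore
\begin{equation}\label{mon}
(P(X))'\ge\frac12|\nabla P(X)|^2\ge\max\Big(2\ve^2,\ \frac13|\nabla P(X)|\,|X'|\Big),\qquad X\notin\mathcal B .
\end{equation}
Suppose that $X$ leaves $\mathcal B$, reaches the distance $\delta$ from $e$, and returns to $\mathcal B$. During such an excursion it crosses the shell $\delta/2\le|X-e|\le\delta$, so $P$ increases by at least $c_2\delta^2/12$. But the oscillation of $P$ on $\mathcal B$ is $O(\ve^2)$. We take $\ve$ so small that this is a contradiction.

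Two possibilities remain. Either $|X-e|<\delta$ for all large times, or $X\notin\mathcal B$ for all large times. In the second case $P(X)\to\infty$ by \eqref{mon}. Since $|X|$ is eventually bounded below, it follows that $|\dot q|\to\infty$. Then \eqref{ode} gives (III).
\smallskip

\noindent{\it Step iii).} Let $|\dot q(t)-\ell e|<\delta\ell$ for large $t$. By \eqref{roots}, $v_+=v_+(F)$ lies in the same ball if $F_*$ is small. On this ball \eqref{fas} gives
\begin{equation}\label{df}
f'(v)=\beta\ell^{-3}\big(H+O(\delta+\ell^{-1})\big),\qquad H=I-3e\otimes e .
\end{equation}
We have $e\cdot\dot q\ge\ell/2$ for large $t$, and so $e\cdot q(t)\to\infty$. Hence, for large $t$, only $s\le4R/\ell$ contributes to $S(t)$ and to $f(\dot q(t))$. As in Lemma \ref{lad},
\begin{equation}\label{Sf}
|S(t)+f(\dot q(t))|\le C\ell^{-4}\max_{[t-4R/\ell,\,t]}|\ddot q| .
\end{equation}
The function $z=\dot q-v_+$ satisfies
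\[
m\dot z=-[f(\dot q)-f(v_+)]+[S+f(\dot q)]+g .
\]
The numbers $z_0=\limsup|z(t)|$ and $z_1=\limsup m|\dot z(t)|$ are finite. By \eqref{df} and \eqref{Sf}, $z_1\le C\ell^{-3}z_0+C\ell^{-4}z_1$. Thus $z_1\le C\ell^{-3}z_0$ if $F_*$ is small. Consequently,
\[
m\dot z+\beta\ell^{-3}Hz=\zeta(t),\qquad\limsup|\zeta(t)|\le C(\delta+\ell^{-1})\ell^{-3}z_0 .
\]
The symmetric matrix $H$ has its eigenvalues in $\{1,-2\}$. A bounded solution of a scalar equation $m\dot u+\lambda u=\zeta$ with real $\lambda\ne0$ satisfies $\limsup|u|\le|\lambda|^{-1}\limsup|\zeta|$. This follows from Duhamel's formula, taken from $t=+\infty$ when $\lambda<0$. Therefore
\[
z_0\le C_3(\delta+\ell^{-1})z_0 .
\]
If $\delta<1/(2C_3)$ and $F_*$ is small, then $z_0=0$, which is (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $F_0\le\min(F_*,F_{K_*})$ so small that, for $0<|F|\le F_0$, the equation $f(v)=F$ has exactly two roots and $|v_-(F)|\le v_0(1)$. (The last requirement is used in \S\ref{s7}.) If $\liminf|\dot q|<K_*$, then Corollary \ref{ccap} gives (I). Otherwise Proposition \ref{pfast} gives (II) or (III). The three cases exclude each other.

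Let $\dot q(t)\to v$, and replace $x$ by $q(t)+x$ in \eqref{duh}. The seminorms are invariant under translations in $x$, so the free wave tends to zero by \eqref{led}. For each fixed $s$,
\[
\rho_1(x+q(t)-q(t-s))\to\rho_1(x+sv)\quad\text{in }L^2(\R^d).
\]
Since $G$ and its first derivatives are $O((1+s)^{-3})$ for $|y|<L$, dominated convergence gives \eqref{fc}.
\end{proof}

\begin{remark}
Each of the three cases occurs. For $v=v_\pm(F)$, let $\Phi_0$ be the field which the motion $q=vt$ creates from zero data during the interval $[-2R/|v|,0]$. Then $\Phi_0\in\cF$, and the solution continues as $q(t)=vt$.

For (III), take $\Phi_0=0$ and $\dot q(0)=re$, where $e=F/|F|$ and $r$ is large. As long as $e\cdot\dot q\ge r/2$, we have $|S|\le Cr^{-2}\le|F|/2$. So $m\,e\cdot\ddot q\ge|F|/2$ for all times, and the velocity is unbounded.
\end{remark}

\section{The rate of convergence}\label{s7}

We finish with the proof of Theorem \ref{t2} ii). Let $v=v_-(F)$ and $z=\dot q-v$. In this section the constants may depend also on $m$ and $F$.
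\smallskip

\noindent{\it Step i).} We claim that $g(t)=0$ for large $t$, and that the memory has a finite length $\tau$. By the latter we mean that, for all large $a$ and all $t\ge a$, the values $s\ge\tau$ contribute neither to $S(t)$, nor to $f(v)$, nor to the integral in \eqref{ra}.

In case (a) both facts follow from the strong Huygens principle, with $\tau=2R$. In case (b) put $e=v/|v|$. Then $e\cdot\dot q(t)\ge|v|/2$ for large $t$, and $e\cdot\dot q_a\ge|v|/2$ at all times if $a$ is large. In particular $e\cdot q(t)\to\infty$. So we can take $\tau=4R/|v|$. Moreover, $h(x,t)$ vanishes for $x$ outside a fixed ball, and hence $g(t)=0$ for large $t$.
\smallskip

\noindent{\it Step ii).} Put
\[
N(a)^2=\int_a^\infty|z|^2dt,\qquad I(a)^2=\int_{a-2\tau}^a|z|^2dt=N(a-2\tau)^2-N(a)^2 .
\]
These quantities are finite by (I). For large $t$,
\[
m\dot z(t)=\int_0^\tau\kappa(s)\big[\nabla\Sigma(q(t)-q(t-s))-\nabla\Sigma(sv)\big]ds ,
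\]
so that $|\dot z(t)|\le C\int_{t-\tau}^t|z|$. Therefore, for large $a$,
\begin{equation}\label{za}
|z(a)|\le\frac1\tau\int_{a-\tau}^a|z|\,dt+\int_{a-\tau}^a|\dot z|\,dt\le CI(a).
\end{equation}
Similarly, for $t\ge a$,
\[
b(t)=r_a(t)=\int_0^\tau\kappa(s)\big[\nabla\Sigma(q(t)-q(t-s))-\nabla\Sigma(q(t)-q_a(t-s))\big]ds .
\]
This function vanishes for $t\ge a+\tau$, and it is bounded by $C\max_{[a-\tau,a]}|q-q_a|\le CI(a)$.
\smallskip

\noindent{\it Step iii).} For large $a$ we have $|z|\le1$ on $[a,\infty)$, and $|v|\le v_0(1)$ by the choice of $F_0$. Apply \eqref{dis} with $V=1$ and let $T\to\infty$. By Step ii),
\[
N(a)^2\le CI(a)^2+CI(a)N(a).
\]
Hence $N(a)^2\le C_4I(a)^2$, which means that
\[
N(a)^2\le\frac{C_4}{1+C_4}\,N(a-2\tau)^2\qquad\text{for all large }a .
\]
Thus $N(a)$ decays exponentially, and by \eqref{za} so does $|z(a)|$. This gives \eqref{exp} with $q_\infty=q(0)+\int_0^\infty z\,dt$. \hfill$\Box$

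\end{document}
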